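\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\FK}{\mathbb{P}}
\title{\bf Rigorous Bounds on the Impact Angle and the Specific-Heat Amplitude Ratio of the Three-Dimensional Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the interface tension limits the angle $\phi$ at which the Fisher zeros of the three-dimensional Ising model meet the low-temperature axis. For the limiting zeros of periodic lattices, elongated ones included, no zero-free sector about this axis has half-angle above $90^\circ$. If the zeros have an impact angle and the specific heat diverges with exponent $\alpha$, then $90^\circ<(2-\alpha)\phi\le135^\circ$ and $A_+/A_-\le1/(\cos\pi\alpha+\sin\pi\alpha)\le1$. Neither hyperscaling nor finite-size scaling is assumed. With the accepted $\alpha$, the bounds are $47.6^\circ<\phi<71.5^\circ$ and $A_+/A_-<0.782$. An impact angle is also incompatible with a symmetric logarithmic singularity of the two-dimensional kind.
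\end{abstract}

\section{Introduction}

In two dimensions the complex-temperature zeros of the Ising model meet the real axis vertically, and the specific-heat amplitudes $A_+$ and $A_-$ are equal. In three dimensions both symmetries appear to be lost. The two effects are tied together by a relation of Itzykson, Pearson and Zuber \cite{IPZ}, which Marinari \cite{Ma} used to measure $A_+/A_-$. Gordillo-Guerrero, Kenna and Ruiz-Lorenzo \cite{GKR} took the method to much larger lattices and obtained $\phi=59.2(1.0)^\circ$. Their data also exclude the conjectured logarithmic specific heat of Refs.~\cite{conj}. Table~\ref{tab1} collects some determinations. The most precise that we know of is Hasenbusch's.

\begin{table}[b]
\caption{The specific-heat amplitude ratio in three dimensions.}
\label{tab1}
\begin{center}
\begin{tabular}{l|l|l|l}\hline\hline
Reference & Year & Method & $A_+/A_-$\\\hline
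Marinari \cite{Ma} & 1984 & Simulated zeros & $0.45(7)$\\
Campostrini et al.\ \cite{Ca} & 2002 & Series & $0.532(3)$\\
Hasenbusch \cite{Ha} & 2010 & Monte Carlo & $0.536(2)$\\
Gordillo-Guerrero et al.\ \cite{GKR} & 2011 & Simulated zeros & $0.56(3)$\\\hline\hline
\end{tabular}
\end{center}
\end{table}

All of these are numerical estimates. The scaling theory of zeros \cite{IPZ,GPS,JJK} converts an angle into an amplitude ratio, but does not tell us towards which phase the Ising zeros lean. To our knowledge, no explicit upper bound on either quantity has been proved in three dimensions, not even $A_+\le A_-$.

Here we prove such bounds (Theorems~\ref{T3} and~\ref{T4}). They follow from two inequalities for the exponent $\mu$ of the interface tension,
\begin{equation}
\phi\le\frac{\pi}{2\mu},\qquad \mu\ge\frac23(2-\alpha).
\end{equation}
The first is saturated by the two-dimensional values $\phi=\pi/2$, $\mu=1$. The second is one half of Widom's scaling law \cite{Wi}. We do not reduce the error bars in Table~\ref{tab1}. Our advance is to prove the asymmetry that those measurements display, and to bound its size from below.

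Three earlier ideas are used. Penrose and Lebowitz \cite{PL} propagated exponential decay through zero-free regions of the field plane by subharmonicity. The near-degeneracy of the transfer matrix in long ordered systems was analysed in Refs.~\cite{BI}. Finally, we rely on recent critical estimates of Li, Mei and Xia \cite{LMX}, and we adapt their method of compensating fields.

\section{Model and observables}

Let $Z_{L,M}(\beta)=\sum_\sigma\exp(\beta\sum_{\av{xy}}\sigma_x\sigma_y)$ be the partition function of the periodic $L\times L\times M$ lattice. Throughout, $L$ runs over powers of two. Reversing the sign of the bonds between two adjacent $L\times L$ layers gives the antiperiodic function $Z^a_{L,M}$. We put $f=\lim L^{-3}\ln Z_{L,L}$. The nearest-neighbour correlation is $e=f'/3$ and the specific heat is $C=f''$. Subscripts $+$ and $-$ refer to $\beta<\beta_c$ and $\beta>\beta_c$. For $t>0$ set
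\begin{equation}
\Delta(t)=t+e(\beta_c+t)-e(\beta_c-t).
\end{equation}
The interface tension and its exponent are defined by
\begin{equation}
\tau(\beta)=\limsup_{L\to\infty}\frac{1}{L^2}\ln\frac{Z_{L,L^3}}{Z^a_{L,L^3}},
\qquad
\mu=\liminf_{t\downarrow0}\frac{\ln\tau(\beta_c+t)}{\ln t}.
\end{equation}
The letters $c$ and $K$ denote positive constants which may change from line to line. We use the maximum norm $|x|$ and write $\Lambda_R=\{x:|x|\le R\}$.

In the variable $z=\beta-\beta_c$, let $\mathcal Z$ be the set of limit points of zeros of $Z_{L,M}$ as $L\to\infty$ with $L\le M\le3L^3$. Define $\theta_*$ as the supremum of those $\theta<\pi$ for which some sector
\begin{equation}
\Omega=\{0<|z|<r,\ |\arg z|<\theta\}\label{sector}
\end{equation}
is disjoint from $\mathcal Z$, with $\theta_*=0$ if there is none. We say that \emph{the zeros have impact angle} $\phi\in(0,\pi)$ if $|\arg z|\to\phi$ as $z\to0$ in $\mathcal Z\setminus\{0\}$. This is the usual picture of a single locus that does not depend on the shape of the lattice. The angle is measured from the low-temperature side, as in Ref.~\cite{GKR}, and clearly $\phi\le\theta_*$.

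We use the random-cluster measure $\FK$, in which each open bond has weight $e^{s(\beta)}=e^{2\beta}-1$ and each cluster has weight $2$ \cite{Gr}. A bond $xy$ is open with probability $\frac12(1-e^{-2\beta})(1+\av{\sigma_x\sigma_y})$. The infinite-volume measure is unique at every $\beta$ (see \cite{DGR}), so $e$ is continuous. The cluster representation of $Z^a$ gives
\begin{equation}
Z^a_{L,M}/Z_{L,M}=\FK(\text{no open cycle has odd winding number along }M).\label{wind}
\end{equation}

Besides the Griffiths, GHS and FKG inequalities, we need two results of Ding, Song and Sun \cite{DSS}. They hold for any finite ferromagnet in fields of arbitrary signs.
\begin{itemize}
\item[(D1)] The change in $\av{\sigma_x}$ between fixing a set of spins to $-1$ and fixing it to $+1$ is largest when the fields vanish.
\item[(D2)] The covariance $\av{\sigma_x;\sigma_y}$ is at most the zero-field value of $\av{\sigma_x\sigma_y}$.
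\end{itemize}

\section{Fisher Zeros and the Interface Tension}

A long ordered system can contain pairs of interfaces, of relative weight about $e^{-2\tau L^2}$. If $\tau\propto z^\mu$, this weight ceases to be small at $\arg z=\pi/(2\mu)$. The following theorem makes this observation precise without assuming that $\tau$ is analytic.

\begin{theorem}\label{T1}
If the sector \eqref{sector} is disjoint from $\mathcal Z$, then $\tau(\beta_c+t)\ge c\,t^{\pi/(2\theta)}$ for small $t>0$. Hence $\theta_*\le\pi/(2\mu)$.
\end{theorem}

Let $T$ be the symmetric, positive-definite transfer matrix between layers, $\lambda$ its largest eigenvalue and $F$ the spin flip. Then $Z_{L,M}=\mathrm{Tr}\,T^M$ and $Z^a_{L,M}=\mathrm{Tr}\,FT^M$. Appendix~A establishes the following.

\begin{lemma}\label{L1}
Fix $\beta>\beta_c$ and let $M\in\{L^3,2L^3,3L^3\}$.
\begin{itemize}
\item[(a)] $Z^a_{L,M}/Z_{L,M}\le e^{-cL^2}$ for large $L$.
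\item[(b)] $Z_{L,M}+Z^a_{L,M}=2\lambda^M(1+\varepsilon_M)$, where $\varepsilon_M\ge0$ and $L^{-2}\ln\varepsilon_M\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $M=L^3$ and consider
\begin{equation}
G_L=\ln Z_{L,M}-2\ln Z_{L,2M}+\ln Z_{L,3M}.
\end{equation}
Both the bulk free energy and the degeneracy of the ordered phases cancel in this combination.

\emph{Real temperatures.} Fix $\beta>\beta_c$. Let $y_i\in(0,1]$ be the eigenvalues of $(T/\lambda)^M$ and put $S_k=\sum_iy_i^k$. Lemma~\ref{L1} gives $S_k=2+O(e^{-cL^2})$ for $k=1,2,3$. Therefore $G_L=\ln(S_1S_3/S_2^2)=O(e^{-cL^2})$.

For a lower bound, let $y$ be the largest $y_i$ in the odd sector of $F$. Keeping only the pairs made of the leading eigenvalue and an odd one,
\[
S_1S_3-S_2^2=\sum_{i<j}y_iy_j(y_i-y_j)^2\ge(1-y)^2\sum_{\rm odd}y_j .
\]
The last sum equals $1+\varepsilon_M-Z^a_{L,M}/\lambda^M$. It tends to $1$, and it is at least $y$. Thus $1-y\ge Z^a_{L,M}/Z_{L,M}-\varepsilon_M$. The term $\varepsilon_M$ is negligible, because $Z^a_{L,M}/Z_{L,M}\ge e^{-2\beta L^2}$. For large $L$ we conclude that
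\begin{equation}
\tfrac15\,(Z^a_{L,M}/Z_{L,M})^2\le G_L\le e^{-c(\beta)L^2}.\label{G}
\end{equation}

Take a closed real interval in $\Omega$. By \eqref{G} it is covered by the closed sets $\{G_L\le e^{-L^2/k}\text{ for all }L\ge k\}$, $k=1,2,\dots$. By Baire's theorem, one of these sets contains a closed interval $I$ of positive length. Fix this $k$.

\emph{Complex temperatures.} Let $\Omega'\supset I$ be an annular sector with closure in $\Omega$. For large $L$, the three partition functions have no zeros in a slightly larger annular sector. Their logarithms are analytic there, have real parts at most $KL^5$, and are $O(L^5)$ on the real axis. The Borel--Carath\'eodory inequality gives $|G_L|\le KL^5$ on $\Omega'$. The two-constants theorem then yields
\[
\ln|G_L(z)|\le\ln(KL^5)-\omega'(z)L^2/k,
\]
where $\omega'$ is the harmonic measure of $I$ in $\Omega'\setminus I$. Insert the lower bound of \eqref{G}, let $L\to\infty$, and then let $\Omega'$ increase to $\Omega$. We obtain
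\begin{equation}
2\tau(\beta_c+t)\ge\omega(t)/k,
\end{equation}
with $\omega$ the harmonic measure of $I$ in $\Omega\setminus I$.

In the variable $w=z^{\pi/(2\theta)}$, the function $\omega$ is positive and harmonic in a half-disc centred at $0$. Harnack's inequality, in a disc tangent to the diameter at $0$, gives $\omega\ge cw$ for small $w>0$.
\end{proof}

\section{Scaling of the Interface Tension}

To use Theorem~\ref{T1} we must show that $\tau$ vanishes quickly. The classical bound $\tau\le2\beta m^2$ \cite{BLP}, with $m$ the spontaneous magnetisation, would allow angles up to about $138^\circ$ even with the measured magnetisation exponent. We bound $\tau$ through the energy instead.

\begin{theorem}\label{T2}
For small $t>0$, $\ \tau(\beta_c+t)\le K\,[t\Delta(t)]^{2/3}$.
\end{theorem}

The critical input is the following lemma, proved in Appendix~B.

\begin{lemma}\label{L2}
There is an integer $\kappa$ with the following property. At $\beta_c$, for all $R\ge2$ and all boundary conditions on the annulus, the probability that no open path joins $\Lambda_R$ to the complement of $\Lambda_{\kappa R}$ is at least $1/5$.
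\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
Work at $\beta=\beta_c+t$ on the $L\times L\times L^3$ torus. Choose a slab of $2n+1$ layers, with $n=\kappa R+1$. Let $N$ be the event that no open path crosses it, and $X$ the number of its open bonds. Write $\FK_u$ for the measure in which the bonds of the slab have weight $e^u$, and $\psi(u)$ for the logarithm of its partition function. Put $s=s(\beta)$, $s'=s(\beta_c)$ and $s''=2s'-s$.

By \eqref{wind}, $Z^a/Z\ge\FK_s(N)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\FK_{s'}(N)^2\le\FK_s(N)\,\exp[\psi(s)-2\psi(s')+\psi(s'')].\label{CS}
\end{equation}
By convexity, the exponent is at most $(s-s')[\psi'(s)-\psi'(s'')]$, where $\psi'(u)$ is the mean of $X$ under $\FK_u$. Concavity of $s(\cdot)$ gives $s''\ge s(\beta_c-t)$. So $\FK_{s''}$ dominates the homogeneous measure at $\beta_c-t$. For large $L$ the exponent is therefore at most $KnL^2t\Delta(t)$.

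Cover the middle layer by $\lceil L/R\rceil^2$ translates of $\Lambda_R$. A path across the slab must cross one of the surrounding annuli. Lemma~\ref{L2} and FKG thus give $\FK_{s'}(N)\ge5^{-\lceil L/R\rceil^2}$. Hence
\[
\tau(\beta_c+t)\le KR^{-2}+KR\,t\Delta(t).
\]
Choose $R=\lceil(t\Delta(t))^{-1/3}\rceil$.
\end{proof}

A variant avoids Lemma~\ref{L2} and Ref.~\cite{LMX}. Take $s'=s(\beta_c-t)$, and let $\xi$ be the correlation length at $\beta_c-t$. By the Simon--Lieb inequality, a site of the middle layer is connected to distance $n$ with probability at most $Kn^2e^{-n/\xi}$. Let $n$ be a large multiple of $\xi\ln(\xi/t)$. Then FKG and \eqref{CS} give $\tau\le K\xi\ln(\xi/t)\,t\Delta(3t)$, that is, $\mu\ge2-\alpha-\nu$ for $\alpha\ge0$. If hyperscaling is granted, as in Ref.~\cite{GKR}, this gives the same exponent as Theorem~\ref{T2}.

\section{Results}

\subsection{Critical Exponents}

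\begin{lemma}\label{L3}
$\Delta(t)\le Kt^{1/2}$ for small $t$. Consequently $\tau(\beta_c+t)\le Kt$ and $\mu\ge1$.
\end{lemma}

\begin{proof}
Add a uniform field $h>0$, and denote the magnetisation and susceptibility by $m(\beta,h)$ and $\chi$. Let $g(R)$ be the critical two-point function along an axis. The infrared bound \cite{FSS} gives $g(R)\le K/R$. Proposition~1.3 of Ref.~\cite{LMX}, whose hypothesis is a theorem of Huang quoted there, gives $m(\beta_c,R^{-3}g(R)^{-1/2})\le Kg(R)^{1/2}$. Together these imply $m(\beta_c,h)\le K_0h^{1/5}$.

Put $\bar m=K_0(2h)^{1/5}$ and fix $h$ by $h=6t\bar m$. Then $\bar m=Kt^{1/4}$. The GHS inequality gives $\partial_\beta m\le6m\chi$, so, as in the extrapolation argument of Ref.~\cite{ABF},
\[
\frac{d}{du}\,m(\beta_c+u,\,2h-6\bar mu)\le6\chi\,(m-\bar m),\qquad0\le u\le t .
\]
Since $m\le\bar m$ at $u=0$, this remains true at $u=t$. For all $\beta\le\beta_c+t$ we therefore have $m(\beta,h)\le\bar m$ and, by concavity, $\chi\le\bar m/h=1/(6t)$.

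Lebowitz's inequality \cite{Le}, symmetrised in the two bonds, reads
\[
\av{\sigma_x\sigma_y;\sigma_u\sigma_v}\le\av{\sigma_x\sigma_u}\av{\sigma_y\sigma_v}+\av{\sigma_x\sigma_v}\av{\sigma_y\sigma_u}-2m^4 .
\]
It implies $\partial_\beta e\le K(\sum_x\av{\sigma_0;\sigma_x}^2+m^2\chi)$. The infrared bound holds in a uniform field, so the Fourier transform of $\av{\sigma_0;\sigma_x}$ is at most $\min(\chi,K/|p|^2)$. The sum is thus at most $K\chi^{1/2}$, and $\partial_\beta e\le Kt^{-1/2}$ for $|\beta-\beta_c|\le t$.

Integrate over this interval, and remove the field at its ends. Griffiths' inequality gives $e(\beta_c+t,0)\le e(\beta_c+t,h)$, and GHS gives $e(\beta_c-t,h)\le e(\beta_c-t,0)+\bar m^2$. This proves the bound on $\Delta$. The rest follows from Theorem~\ref{T2}.
\end{proof}

\subsection{Impact Angle and Amplitude Ratios}

Combining Theorems~\ref{T1} and~\ref{T2} with Lemma~\ref{L3} gives a bound that needs no assumption about the locus of zeros.

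\begin{theorem}\label{T3}
For the three-dimensional Ising model, $\theta_*\le\pi/2$. If $\Delta(t)\le t^{1-\alpha+o(1)}$ with $0\le\alpha<1$, then $\mu\ge\frac23(2-\alpha)$ and
\begin{equation}
\theta_*\le\frac{3\pi}{4(2-\alpha)} .
\end{equation}
\end{theorem}

When the locus is a line, this restricts the amplitudes.

\begin{theorem}\label{T4}
Suppose that the zeros have impact angle $\phi$.
\begin{itemize}
\item[(i)] If $C\sim A_\pm|z|^{-\alpha}$ with $A_\pm>0$ and $\alpha>0$, then $\alpha\le\frac12$ and
\begin{equation}
\frac\pi2<(2-\alpha)\phi\le\frac{3\pi}4,\qquad
\frac{A_+}{A_-}\le\frac1{\cos\pi\alpha+\sin\pi\alpha}\le1 .
\end{equation}
\item[(ii)] If $C=-A\ln|z|+B_\pm+o(1)$ with $A>0$, then $\pi/4<\phi\le3\pi/8$ and $B_--B_+\ge\pi A$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{L3} gives $\alpha\le\frac12$. Set $\rho=2-\alpha$, with $\alpha=0$ in case (ii). We first derive the relation of Ref.~\cite{IPZ} under our hypotheses, together with its correct branch.

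A subsequence of the subharmonic functions $L^{-3}\ln|Z_{L,L}(\beta_c+z)|$ converges in $L^1_{\rm loc}$ to a subharmonic function $U$. The limiting density of zeros $n=\nabla^2U/2\pi$ is supported in $\mathcal Z$. We have $U(z)\le f(\beta_c+\mathrm{Re}\,z)$, with equality for small real $z$. The mean of $U-U(0)$ on the circle $|z|=r$ is therefore $O(r^q)$ for every $q<\rho$. Restrict $n$ to a small disc about $0$. Jensen's formula then gives $\int|\zeta|^{-q}dn<\infty$ for $q<\rho$.

By the Riesz decomposition, for small real $z$ the function $f(\beta_c+z)$ differs by an analytic function from
\[
\Phi(z)=\int\big(\ln|1-z/\zeta|+z\,\mathrm{Re}\,\zeta^{-1}\big)\,dn(\zeta).
\]
The support of $n$ avoids a double cone about the real axis. Hence $\Phi=o(z)$ at $0$ and $\Phi=O(z)$ at infinity. For $1<q<\rho$ put $I_\pm=\int_0^\infty\Phi(\mp t)\,t^{-q-1}dt$. The standard integral
\[
\int_0^\infty\big(\ln|1-t/\zeta|+t\,\mathrm{Re}\,\zeta^{-1}\big)\frac{dt}{t^{q+1}}
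=\frac{\pi\cos q(\pi-|\arg\zeta|)}{q\sin\pi q}\,|\zeta|^{-q}
\]
and Fubini's theorem give
\begin{equation}
\int e^{iq|\arg\zeta|}\,|\zeta|^{-q}\,dn=\frac{iq}\pi\big(I_--e^{i\pi q}I_+\big).\label{mellin}
\end{equation}

Let $q\uparrow\rho$. Integrating the assumed form of $C$ twice, we find that $(\rho-q)(I_--e^{i\pi q}I_+)$ tends to $D/[\rho(\rho-1)]$, where
\[
D=A_--A_+e^{-i\pi\alpha}\ \text{ in case (i)},\qquad D=B_--B_++i\pi A\ \text{ in case (ii)}.
\]
In case (ii) one uses $I_+\sim A/[2(2-q)^2]$ and $(2-q)(I_--I_+)\to(B_--B_+)/2$.

The left side of \eqref{mellin} thus diverges. It is dominated by $\zeta\to0$, so its argument tends to $\rho\phi\in(0,2\pi)$. Since $\mathrm{Im}\,D>0$,
\begin{equation}
\rho\phi=\frac\pi2+\arg D,\qquad0<\arg D<\pi .\label{IPZ}
\end{equation}
Theorem~\ref{T3} gives $\rho\phi\le3\pi/4$, which is equivalent to $\mathrm{Re}\,D\ge\mathrm{Im}\,D$. This is the stated amplitude inequality in each case. Finally, $\cos\pi\alpha+\sin\pi\alpha\ge1$ for $0\le\alpha\le\frac12$.
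\end{proof}

With the bootstrap value $\alpha=0.110087$ \cite{boot}, part (i) becomes
\begin{equation}
47.6^\circ<\phi<71.5^\circ,\qquad A_+/A_-<0.782 .
\end{equation}
Part (ii) bears on the conjectures of Refs.~\cite{conj}. It does not exclude $\alpha=0$. It does show that, with a single locus of zeros, a logarithm must be accompanied by a jump, so that Onsager's symmetric singularity cannot recur in three dimensions.

\subsection{Angles of Individual Zeros}

The first zero in Ref.~\cite{GKR} subtends about $70^\circ$, close to our upper bound, whereas Hasenbusch's ratio and \eqref{IPZ} give $\phi=58.27(7)^\circ$. The following scaling argument accounts for most of the difference. It is not rigorous, and the theorems do not depend on it.

Put $x=zL^{1/\nu}$. By analogy with first-order transitions \cite{Bi}, assume that near the locus one disordered and two ordered phases contribute additively:
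\[
Z_{L,L}\propto e^{a_+(-x)^\rho+W_+}+2e^{a_-x^\rho+W_-},\qquad a_+/a_-=A_+/A_- .
\]
Here $W_\pm$ are finite-volume corrections. The $j$th zero and its angle then satisfy
\begin{equation}
\begin{gathered}
(a_--a_+e^{i\pi\alpha})\,x_j^\rho=w_j\equiv(2j-1)\pi i-\ln2+W_+-W_-,\\
\phi_j=\phi+(\arg w_j-\pi/2)/\rho .
\end{gathered}\label{quant}
\end{equation}
The offset $\phi_j-\phi$ survives as $L\to\infty$ and vanishes only as $j\to\infty$.

We approximate $W_\pm$ by the free-particle term (cf.\ \cite{Lu})
\[
W_\pm=\sum_{k\in\mathbb Z^3\setminus\{0\}}\frac{(1+\ell_\pm\|k\|)\,e^{-\ell_\pm\|k\|}}{4\pi\|k\|^3},\qquad\ell_\pm=L/\xi_\pm,
\]
with $\|k\|$ the Euclidean norm. The bulk amplitudes of Ref.~\cite{Ha} give $a_+(-x)^\rho=0.1027\,\ell_+^3$ and $\ell_-=1.90\,e^{i\pi\nu}\ell_+$, leaving no free parameter. The first solution of \eqref{quant} is $\ell_+=3.30\,e^{-i70.1^\circ}$, $w_1=-1.22+3.42i$. The second is $\ell_+=4.49\,e^{-i74.1^\circ}$, $w_2=-1.23+9.10i$. Table~\ref{tab2} compares these with the published zeros. Interactions between the particles are neglected, and we have no error bound for this approximation.

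\begin{table}[h]
\caption{The first two zeros according to Eq.~\eqref{quant}.}
\label{tab2}
\begin{center}
\begin{tabular}{l|c|c|c}\hline\hline
 & $W_\pm=0$ & Free particle & Ref.~\cite{GKR}, $L=72$\\\hline
$\phi_1$ & $64.9^\circ$ & $68.7^\circ$ & $70.13(4)^\circ$\\
$\phi_2$ & $60.5^\circ$ & $62.4^\circ$ & $62.0(6)^\circ$\\
$|x_2/x_1|$ & $1.77$ & $1.63$ & $1.64(2)$\\\hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions}

The rate at which the interface tension vanishes limits how far the ordered phase extends into the complex temperature plane. In three dimensions its zero-free sector has half-angle at most $90^\circ$, and at most $135^\circ/(2-\alpha)$ in terms of the specific-heat exponent. A single locus of zeros therefore forces $A_+/A_-\le1/(\cos\pi\alpha+\sin\pi\alpha)$. The direction of the asymmetry measured in Refs.~\cite{Ma,GKR} thus follows from the structure of the model.

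Two questions remain. We have not proved that the zeros form a single locus, which Theorem~\ref{T4} assumes and Theorem~\ref{T3} does not. Also, Theorem~\ref{T1} uses elongated lattices, and we do not know how to prove it for the zeros of cubes alone.

\appendix
\section{Proof of Lemma~\ref{L1}}

A \emph{block} of size $k$ is a translate of $\Lambda_k$ centred in $k\mathbb Z^3$. It is \emph{good} if it contains a cluster which touches all its faces and includes every open path in the block of diameter at least $k$. The distinguished clusters of neighbouring good blocks intersect. We use two published facts, valid for every $\beta>\beta_c$.
\begin{itemize}
\item[(A1)] Under any boundary condition on $\Lambda_{2k}$, the block $\Lambda_k$ is good with probability at least $1-e^{-ck}$ (Refs.~\cite{PB}; see Eq.~(3.1) of \cite{DGR}).
\item[(A2)] The wired and free probabilities that a central bond of $\Lambda_k$ is open differ by less than any power of $1/k$ as $k\to\infty$ (Proposition~1.5 of \cite{DGR}).
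\end{itemize}

\emph{Part (a).} Fix $k$ to be a large power of two and put $l=L/k$. By (A1) and Ref.~\cite{LSS}, the good blocks dominate independent sites of density $15/16$. Slice the lattice of blocks into $l$ planes containing the long direction, and cut each plane open into a ring of width $l$.

By planar duality, a ring contains either a circuit of occupied sites winding once, or a vacant path joining its rims, with diagonal steps allowed. The latter has probability at most $M(8/16)^l$. A winding circuit of good blocks produces an open cycle of odd winding number. So \eqref{wind} is at most $(M2^{-l})^l\le e^{-cL^2}$.

\emph{Part (b).} Consider $\FK$ on the infinite cylinder of cross-section $L\times L$. Divide the cylinder into steps of length $2L$, and call the second half of a step its \emph{tail}. A tail is \emph{simple} if at most one of its own clusters touches both its faces. We make two observations, both uniform in the configuration preceding the step.

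First, the tail is simple with probability $1-o(1)$. Indeed, by (A1) its boundedly many blocks of size $L/8$ are all good with such probability. Their distinguished clusters are then connected to each other, and every crossing path meets one of them.

Second, the laws of the tail for any two pasts differ by $o(1)$ in total variation. Indeed, both are dominated by the law for a wired past. In a monotone coupling with that law, (A2) bounds the probability of disagreement at each of the $O(L^3)$ bonds by $o(L^{-3})$.

If two configurations agree on a simple tail, they induce the same connections on its far face, and their futures have the same law. So there is $\delta_L\to0$ with the following two properties. Among $j$ consecutive tails, none is simple with probability at most $\delta_L^j$. Events separated by $j$ steps have covariance at most $\delta_L^j$ in absolute value.

Now take even sets of sites $A$ and $B$ in layers $0$ and $6Lj$. Then $\av{\sigma_A\sigma_B}$ is the probability that every cluster meets $A\cup B$ evenly, and likewise for $\av{\sigma_A}$ and $\av{\sigma_B}$. Let $E_A$ be the event that every cluster not reaching layer $2Lj$ meets $A$ evenly. Define $E_B$ in the same way with layer $4Lj$. These two events are separated by $j$ steps.

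If the first and last thirds each contain a simple tail, at most one cluster crosses each of those thirds. The three parity events then reduce to $E_A\cap E_B$, $E_A$ and $E_B$. Hence $|\av{\sigma_A;\sigma_B}|\le K\delta_L^j$ for all $j$.

The products $\sigma_A$ span the even functions of a layer. Apply the bound to an even eigenvector of $T$, with eigenvalue $\lambda'<\lambda$, divided by the leading eigenvector. Its correlation is $(\lambda'/\lambda)^{6Lj}$, so $(\lambda'/\lambda)^{6L}\le\delta_L$. Since $\frac12(Z+Z^a)$ is the trace over the even sector, $\varepsilon_M\le2^{L^2}\delta_L^{L^2/6}$. \qed

\section{Proof of Lemma~\ref{L2}}

Here $\beta=\beta_c$, and $\av{\cdot}$ is the infinite-volume expectation. Let $m^+(R)$ be the mean of $\sigma_0$ when all spins outside $\Lambda_R$ are $+1$. Put $v(R)^2=R^{-3}\sum_{x\in\Lambda_R}\av{\sigma_0\sigma_x}$. The Messager--Miracle-Sol\'e inequalities and the sliding-scale infrared bound \cite{AD} give
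\begin{equation}
\av{\sigma_0\sigma_x}\le Kv(|x|)^2,\qquad(r/R)^3\le v(R)^2/v(r)^2\le Kr/R\quad(r\le R).\label{B1}
\end{equation}
Propositions~1.3 and~3.1 of Ref.~\cite{LMX} give, for every spin event $E$ in $\Lambda_R$,
\begin{equation}
m^+(R)\le Kv(R),\qquad\av{1_E}^+_{\Lambda_{4R}}\le K\av{1_E}.\label{B2}
\end{equation}

Let $P$ be the free Ising measure on $\Lambda_{\kappa R+1}$. Let $a_\pm$ and $b_\pm$ be the events that all spins equal $\pm1$ in $\Lambda_R$ and on $\{|x|=\kappa R+1\}$, respectively. Put $P^{++}=P(\,\cdot\,|a_+b_+)$. A crossing is most likely when the two boundaries are wired together, and in that case there is no crossing with probability $P(a_+b_-)/P(a_+b_+)$. We bound this ratio in three steps. Steps 2 and 3 adapt the method of Ref.~\cite{LMX}.

\emph{Step 1: a shell with small magnetisation.} We claim that for each $\epsilon>0$ there is a $\kappa$, independent of $R$, such that for some $r\in[10R,\kappa R/4]$
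\begin{equation}
P^{++}(\sigma_x)\le2\epsilon\,v(r)\qquad\text{whenever }|x|=r.\label{B3}
\end{equation}
Let $r_i=10^iR$ for $1\le i\le k$, and let $x_i$ maximise $\av{\sigma_x|a_+}$ on $|x|=r_i$. Let $\eta_i$ be the conditional mean of $\sigma_{x_i}$ given the spins outside $x_i+\Lambda_{r_i/2}$. By \eqref{B1} and \eqref{B2}, $|\eta_i|\le Kv(r_i)$. The boxes are well separated, so for $i<j$
\[
\av{\eta_i\eta_j}=\av{\sigma_{x_i}\sigma_{x_j}}\le K\,10^{-(j-i)/2}\,v(r_i)v(r_j).
\]
Thus $Y=\sum_i\eta_i/v(r_i)$ satisfies $\av{Y^2}\le Kk$. It depends only on spins outside $\Lambda_{4R}$. By FKG and \eqref{B2}, conditioning on $a_+$ multiplies the law of those spins by at most $K$. Therefore
\[
\sum_i\av{\sigma_{x_i}|a_+}/v(r_i)=\av{Y|a_+}\le K\sqrt k .
\]
For large $k$, one of the terms is at most $\epsilon$. Call its radius $r$. Griffiths' inequality gives $P(\sigma_x|a_+)\le\epsilon v(r)$ on $|x|=r$. For large $\kappa$ we also have $P(\sigma_x|b_+)\le m^+(\kappa R-r)\le\epsilon v(r)$. By GHS, $P^{++}(\sigma_x)$ is at most the sum of these two means, which proves \eqref{B3}.

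\emph{Step 2: cancelling the magnetisation.} Put
\[
X=\frac{\gamma}{r^3v(r)}\sum_{y\in\Lambda_{2r}}\sigma_y .
\]
By \eqref{B1}, an absolute constant $\gamma>0$ can be chosen so that $\av{X^2}\le1$. By (D2), the variance of $X$ is then at most $1$ in any fields, and with any spins fixed. In particular $\av{e^X}\le e^{1/2}$. Let $Q_u\propto e^{-uX}P^{++}$ and $Q=Q_1$. The relative entropy obeys
\[
H(Q|P^{++})=\int_0^1u\,\mathrm{Var}_{Q_u}(X)\,du\le\tfrac12 .
\]
For $|x|=r$, (D1), spin reversal and Griffiths' inequalities give
\[
Q(\sigma_x)\le2P^{++}(\sigma_x)-Q_{-1}(\sigma_x),\qquad
Q_{-1}(\sigma_x)\ge\frac{\av{\sigma_xe^X}}{\av{e^X}}\ge e^{-1/2}\av{\sigma_xX}\ge e^{-1/2}\gamma\,v(r).
\]
With $\epsilon=e^{-1/2}\gamma/4$, the means $m_x=Q(\sigma_x)$ are nonpositive on the shell.

\emph{Step 3: separating the boundaries.} For couplings $J\ge0$ with zero-field measure $P_J$, let $\Gamma_J(m)$ be the least entropy relative to $P_J$ among measures with means $m$. If all $|m_x|<1$, the minimiser is $P_J$ in suitable fields $h$. By (D2),
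\[
\frac{\partial\Gamma_J(m)}{\partial J_{xy}}=\av{\sigma_x\sigma_y}_{J,0}-\av{\sigma_x\sigma_y}_{J,h}\ge-m_xm_y .
\]
Deleting all bonds with $m_xm_y\le0$ therefore cannot increase $\Gamma_J(m)$. By continuity, the same holds when some $|m_x|=1$.

The means of $Q$ equal $1$ on both boundaries and are nonpositive on a separating shell. The deletion thus disconnects the boundaries. If $P'$ is the resulting measure, then
\[
H(Q|P)\ge-\ln[P'(a_+)P'(b_+)]\ge-\ln[P(a_+)P(b_+)],
\]
the last step by Griffiths' inequality. Since $H(Q|P)=H(Q|P^{++})-\ln P(a_+b_+)$, we obtain
\[
P(a_+b_+)\le e^{1/2}P(a_+)P(b_+).
\]
Griffiths' inequality also shows that $a_+\cup a_-$ and $b_+\cup b_-$ are positively correlated. This says that $P(a_+b_+)+P(a_+b_-)\ge2P(a_+)P(b_+)$. Hence
\[
P(a_+b_-)/P(a_+b_+)\ge2e^{-1/2}-1>1/5 .\qquad\square
\]

\begin{thebibliography}{99}
\bibitem{IPZ} C. Itzykson, R.B. Pearson and J.-B. Zuber, Nucl. Phys. B 220 (1983) 415.
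\bibitem{Ma} E. Marinari, Nucl. Phys. B 235 (1984) 123.
\bibitem{GKR} A. Gordillo-Guerrero, R. Kenna and J.J. Ruiz-Lorenzo, arXiv:1107.1186.
\bibitem{conj} J. Kaupu\v{z}s, Ann. Phys. (Leipzig) 10 (2001) 299; Z.-D. Zhang, Phil. Mag. 87 (2007) 5309.
\bibitem{Ca} M. Campostrini, A. Pelissetto, P. Rossi and E. Vicari, Phys. Rev. E 65 (2002) 066127.
\bibitem{Ha} M. Hasenbusch, Phys. Rev. B 82 (2010) 174434; arXiv:1004.4983.
\bibitem{GPS} M.L. Glasser, V. Privman and L.S. Schulman, Phys. Rev. B 35 (1987) 1841.
\bibitem{JJK} W. Janke, D.A. Johnston and R. Kenna, Nucl. Phys. B 736 (2006) 319.
\bibitem{Wi} B. Widom, J. Chem. Phys. 43 (1965) 3892.
\bibitem{PL} O. Penrose and J.L. Lebowitz, Commun. Math. Phys. 39 (1974) 165.
\bibitem{BI} V. Privman and M.E. Fisher, J. Stat. Phys. 33 (1983) 385; C. Borgs and J.Z. Imbrie, Commun. Math. Phys. 145 (1992) 235.
\bibitem{LMX} X. Li, W. Mei and A. Xia, \emph{Scaling relations for the three-dimensional Ising model}, arXiv:2612.27027.
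\bibitem{Gr} G. Grimmett, \emph{The Random-Cluster Model} (Springer, 2006).
\bibitem{DGR} H. Duminil-Copin, S. Goswami and A. Raoufi, Commun. Math. Phys. 374 (2020) 891; arXiv:1808.00439.
\bibitem{DSS} J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields 186 (2023) 477.
\bibitem{BLP} J. Bricmont, J.L. Lebowitz and C.-E. Pfister, Ann. N.Y. Acad. Sci. 337 (1980) 214.
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.
\bibitem{ABF} M. Aizenman, D.J. Barsky and R. Fern\'andez, J. Stat. Phys. 47 (1987) 343.
\bibitem{Le} J.L. Lebowitz, Commun. Math. Phys. 35 (1974) 87.
\bibitem{boot} C.-H. Chang et al., JHEP 03 (2025) 136.
\bibitem{Bi} M. Biskup, C. Borgs, J.T. Chayes, L.J. Kleinwaks and R. Koteck\'y, Commun. Math. Phys. 251 (2004) 79.
\bibitem{Lu} M. L\"uscher, Commun. Math. Phys. 104 (1986) 177.
\bibitem{PB} A. Pisztora, Probab. Theory Relat. Fields 104 (1996) 427; T. Bodineau, ibid. 132 (2005) 83.
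\bibitem{LSS} T.M. Liggett, R.H. Schonmann and A.M. Stacey, Ann. Probab. 25 (1997) 71.
\bibitem{AD} M. Aizenman and H. Duminil-Copin, Ann. Math. 194 (2021) 163, Theorem 5.6.
\end{thebibliography}
\end{document}
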